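\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\begin{center}
{\Large\bf Multiplicity one and coefficient bounds\\[3pt] for dual flagged Weyl characters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\chi_D(x)$ be the dual character of the flagged Weyl module of an arbitrary diagram $D$. To each monomial of $\chi_D(x)$ we attach a multigraph, and we prove that the coefficient of the monomial is one if and only if the multigraph is a forest. The criterion can be tested in polynomial time. It extends the Berenstein--Zelevinsky classification of Kostka numbers equal to one to Schubert polynomials, key polynomials and all other dual characters. The same multigraph gives a lower and an upper bound for every coefficient. We also show that stretched coefficients are eventually polynomial for every diagram, with degree smaller than the original coefficient.
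\end{abstract}

\section{Introduction}

A \emph{diagram} is a sequence $D=(D_1,\ldots,D_m)$ of subsets of $[n]=\{1,\ldots,n\}$. Its boxes are the pairs $(i,j)$ with $i\in D_j$, where $i$ is the row and $j$ is the column. For $R=\{r_1<\cdots<r_l\}$ and $S=\{s_1<\cdots<s_l\}$, the notation $R\le S$ means that $r_p\le s_p$ for all $p$. Diagrams are compared column by column. We abbreviate $(R\setminus\{k\})\cup\{i\}$ to $R-k+i$.

Let $Y=(y_{ik})$ be the generic upper triangular $n\times n$ matrix, and let $\Delta^R_S$ be its minor with row set $R$ and column set $S$. This minor is nonzero exactly when $R\le S$. For $C\le D$, put
\[
\Delta^C_D=\prod_{j=1}^m\Delta^{C_j}_{D_j},\qquad x^C=\prod_{j=1}^m\prod_{i\in C_j}x_i .
\]
The polynomials $\Delta^C_D$ span the flagged Weyl module $\mathcal M_D$. Its dual character $\chi_D(x)$ has coefficients
\begin{equation}\label{coef}
[x^a]\chi_D=\dim\,\mathrm{Span}_{\CC}\{\Delta^C_D\colon C\le D,\ x^C=x^a\}.
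\end{equation}
Rothe diagrams give the Schubert polynomials \cite{KP}, and skyline diagrams give the key polynomials; see \cite{FMS1}. In particular, Kostka numbers are among the coefficients \eqref{coef}.

A nonzero coefficient lies between $1$ and the number of diagrams occurring in \eqref{coef}. It is known when \emph{all} the coefficients of $\chi_D$ sit at the same end of this range. For the upper end, Lin, Peng and Sun \cite{LPS} proved a forbidden subdiagram criterion. It had been conjectured by M\'esz\'aros, St.~Dizier and Tanjaya \cite{MST}, and it extends a theorem of Fan and Guo \cite{FG}. The lower end was settled for Schubert polynomials by Fink, M\'esz\'aros and St.~Dizier \cite{FMS2}, for key polynomials by Hodges and Yong \cite{HY}, and for all diagrams by Guo, Lin and Peng \cite{GLP}.

These criteria concern the whole polynomial. For a single coefficient, Adve, Robichaux and Yong \cite{ARY} showed that vanishing can be decided in polynomial time for Schubert polynomials. Berenstein and Zelevinsky \cite{BZ} determined the weights of multiplicity one in irreducible representations, and hence the Kostka numbers equal to one. The purpose of this paper is to solve the multiplicity one problem for every monomial of every diagram, and to bound the remaining coefficients.

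Fix a monomial $x^a$ of $\chi_D$. Call two rows $i$ and $k$ equivalent if both $x^ax_i/x_k$ and $x^ax_k/x_i$ appear in $\chi_D$. This is an equivalence relation (Lemma \ref{blocks}), and its classes are the \emph{blocks}. A diagram $C\le D$ is \emph{balanced} if, for each block $I$, it has $\sum_{i\in I}a_i$ boxes in the rows of $I$. Exactly one balanced diagram maximizes the sum of the row indices of its boxes (Lemma \ref{balanced}). We denote it by $E$.

Whenever $i<k$ lie in the same block, $i\notin E_j$ and $k\in E_j$, set
\begin{equation}\label{label}
u^j_{ik}=\Delta^{E_j-k+i}_{D_j}\Big/\Delta^{E_j}_{D_j}.
\end{equation}
The multigraph $G(D,a)$ has vertex set $[n]$. It has one edge joining $i$ and $k$ for each of the rational functions $u^j_{ik}$, where functions that agree up to sign give the same edge. Lemma \ref{factor} shows how to read such coincidences from the diagrams. A \emph{forest} has no cycles, and in particular no parallel edges. Finally, $ND$ denotes the diagram obtained by repeating each column of $D$ exactly $N$ times.

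\begin{theo}\label{main}
For any diagram $D$ and any monomial $x^a$ of $\chi_D$, the following are equivalent.
\begin{itemize}
\item[(1)] $[x^a]\chi_D=1$.
\item[(2)] $G(D,a)$ is a forest.
\item[(3)] $[x^{Na}]\chi_{ND}=1$ for all $N\ge1$.
\end{itemize}
These conditions can be tested in time polynomial in $n$ and $m$.
\end{theo}

The equivalence of (1) and (3) is the analogue of Fulton's conjecture on Littlewood--Richardson coefficients, which was proved by Knutson, Tao and Woodward \cite{KTW}.

The criterion comes from a pair of bounds. For a block $I$, let $e_I$ be the number of pairs $i<k$ in $I$ that are adjacent in $G(D,a)$. Put
\[
c_I=e_I-|I|+1 .
\]
The blocks are the connected components of $G(D,a)$. So $c_I$ is the cycle rank of the simple graph underlying a component. Let $\varphi(D,a)$ be the number of ways to assign a nonnegative integer $f_e$ to each edge $e$ so that
\begin{equation}\label{flow}
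x^E\prod_e(x_{i(e)}/x_{k(e)})^{f_e}=x^a ,
\end{equation}
where $i(e)<k(e)$ are the ends of $e$.

\begin{theo}\label{bounds}
For any diagram $D$ and any monomial $x^a$ of $\chi_D$,
\[
\prod_I(1+c_I)\ \le\ [x^a]\chi_D\ \le\ \varphi(D,a).
\]
\end{theo}

\begin{theo}\label{stretch}
For large $N$, the function $N\mapsto[x^{Na}]\chi_{ND}$ is a polynomial. Its degree $g$ satisfies
\[
\sum_Ic_I\ \le\ g\ \le\ [x^a]\chi_D-1 .
\]
\end{theo}

For key and Schubert polynomials, stretching has been studied by Pak and Slonim \cite{PS} and by Alexandersson \cite{Ale}. They scale the indexing composition or the Lehmer code. For key polynomials this is the operation $D\mapsto ND$. Theorem \ref{stretch} requires no hypothesis on $D$.

Here are two examples. For $D=(\{2\},\{3\})$ and $x^a=x_1x_2$, the blocks are $\{1,2\}$ and $\{3\}$, and $E=(\{2\},\{2\})$. The functions $y_{12}/y_{22}$ and $y_{13}/y_{23}$ give two parallel edges, and the coefficient is $2=\varphi(D,a)$. For $D=(\{n\},\{2,\ldots,n\})$ and $x^a=x_1\cdots x_n$, there is a single block, with $2n-3$ adjacent pairs. The lower bound is $n-1$, which equals the Kostka number $K_{(2,1^{n-2}),(1^n)}$. Thus both bounds can be attained.

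The statements are simplest in the interior of the Newton polytope. The \emph{inversion graph} of $D$ joins $i<k$ if some column contains $k$ but not $i$. For the Rothe diagram of $w$, this says that $i$ and $k$ are the first two positions of a $132$-pattern in $w$.

\begin{cor}\label{interior}
Let $x^a$ be a monomial of $\chi_D$.
\begin{itemize}
\item[(1)] Suppose that $a$ lies in the relative interior of the Newton polytope. Then $[x^a]\chi_D$ exceeds the cycle rank of the inversion graph. It equals one if and only if the inversion graph is a forest.
\item[(2)] If $[x^a]\chi_D=1$, then every monomial on the smallest face of the Newton polytope containing $a$ has coefficient one.
\end{itemize}
\end{cor}

\begin{re}
The exchange argument in Lemma \ref{negative} is borrowed from weighted and valuated matroid intersection \cite{Frank,Murota}. Its use here has two precursors. Howard \cite{Howard} used matroids to study lowest degree torus invariants on flag varieties. Lin and Sturmfels \cite{LS} showed that the cycle products of a matrix are integral over its principal minors. We do not obtain a formula for the coefficients in general, and we do not determine when a single coefficient attains the upper bound studied in \cite{LPS}.
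\end{re}

\section{Sufficiency in Theorem \ref{main}}

This section describes the blocks and the diagram $E$, and proves the upper bound. The implications $(2)\Rightarrow(3)\Rightarrow(1)$ will follow.

Fix a column $j$ and a set $R\le D_j$. Let $Y^{R}_{D_j}$ be the submatrix of $Y$ with rows $R$ and columns $D_j$, and consider
\[
Z=Y^{[n]}_{D_j}\big(Y^R_{D_j}\big)^{-1}=(z_{ik})_{i\in[n],\,k\in R}.
\]
The rows of $Z$ indexed by $R$ form the identity matrix. For every $R'$ with $|R'|=|R|$, we therefore have
\begin{equation}\label{cramer}
\Delta^{R'}_{D_j}\big/\Delta^R_{D_j}=\pm\det(z_{ik})_{i\in R'\setminus R,\ k\in R\setminus R'}.
\end{equation}
In particular, $z_{ik}=\pm\Delta^{R-k+i}_{D_j}/\Delta^R_{D_j}$ for $i\notin R$. This entry is nonzero exactly when $R-k+i\le D_j$.

Now choose $C\le D$ with $x^C=x^a$, and let $z^j_{ik}$ be the entries obtained by taking $R=C_j$. The \emph{exchange digraph} $\Gamma$ has vertex set $[n]$. Whenever $k\in C_j$, $i\notin C_j$ and $z^j_{ik}\ne0$, it has an arc $k\to i$ with color $j$ and label $z^j_{ik}$. For a directed walk $\gamma$, let $z(\gamma)$ be the product of its labels.

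\begin{lem}\label{blocks}
The monomial $x^ax_i/x_k$ appears in $\chi_D$ if and only if $\Gamma$ has a directed path from $k$ to $i$. Hence the blocks are the strongly connected components of $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $C'\le D$ and $x^{C'}=x^ax_i/x_k$ with $i\neq k$. For each $j$, select a nonzero term of the determinant \eqref{cramer} with $R=C_j$ and $R'=C'_j$. The arcs occurring in these terms form a unit flow from $k$ to $i$, so they contain a path.

Conversely, take a shortest path from $k$ to $i$. List its arcs of color $j$ in order as $k_1\to i_1,\ldots,k_r\to i_r$. There is no arc $k_p\to i_q$ with $p<q$, since it would shorten the path. So the matrix $(z^j_{i_qk_p})$ is triangular with nonzero diagonal. By \eqref{cramer}, replacing $k_1,\ldots,k_r$ by $i_1,\ldots,i_r$ in $C_j$ gives a set $C'_j\le D_j$. The resulting diagram has $x^{C'}=x^ax_i/x_k$.
\end{proof}

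Number the blocks so that every arc goes from a block to the same block or a later one. Let $\omega(i)$ be the number of the block containing $i$, and write $\omega(R)=\sum_{i\in R}\omega(i)$. Let $\cB_j$ be the family of sets $R\le D_j$ for which $\omega(R)$ is smallest.

\begin{lem}\label{balanced}
The following statements hold.
\begin{itemize}
\item[(1)] The family $\cB_j$ consists of the sets $R\le D_j$ with $|R\cap I|=|C_j\cap I|$ for every block $I$. A diagram $C'\le D$ is balanced if and only if $C'_j\in\cB_j$ for all $j$.
\item[(2)] There is a unique $E_j\in\cB_j$ whose sum of elements is largest. It is the only member of $\cB_j$ whose sum cannot be increased within $\cB_j$ by exchanging one element.
\item[(3)] For $R\in\cB_j$, the ratio $\Delta^R_{D_j}/\Delta^{E_j}_{D_j}$ is a signed sum of products of the functions $u^j_{ik}$. In each product, the pairs $(i,k)$ match $R\setminus E_j$ with $E_j\setminus R$.
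\item[(4)] The blocks are the connected components of $G(D,a)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R\le D_j$. A nonzero term of \eqref{cramer} matches $C_j\setminus R$ with $R\setminus C_j$ along arcs of $\Gamma$. Thus $\omega(R)\ge\omega(C_j)$, with equality exactly when all these arcs stay within blocks. This gives the description of $\cB_j$. If $C'$ is balanced, then $\sum_j\omega(C'_j)=\sum_j\omega(C_j)$, which forces $C'_j\in\cB_j$ for all $j$. The converse is clear, and (1) follows.

Let $E_j\in\cB_j$ be any set whose sum cannot be increased by one exchange. For $R\in\cB_j$, expand $\Delta^R_{D_j}/\Delta^{E_j}_{D_j}$ by \eqref{cramer}, and consider a nonzero term. Each of its factors $z_{ik}$ has $E_j-k+i\le D_j$, so $\omega(i)\ge\omega(k)$. Since $\omega(R)=\omega(E_j)$, equality holds for each factor. Hence $E_j-k+i\in\cB_j$, and the choice of $E_j$ gives $i<k$. So each factor is $\pm u^j_{ik}$. In particular, $R$ has a smaller sum than $E_j$ unless $R=E_j$. This proves (2) and (3). By (1), the diagram $(E_1,\ldots,E_m)$ is the diagram $E$ of the introduction.

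By (3), all members of $\cB_j$ meet each component of $G(D,a)$ in the same number of elements. If $k\to i$ is an arc of color $j$ within a block, then both $C_j$ and $C_j-k+i$ belong to $\cB_j$. So $i$ and $k$ lie in the same component. Since every edge lies within a block, we obtain (4).
\end{proof}

\begin{theo}\label{upper}
We have $[x^a]\chi_D\le\varphi(D,a)$. Moreover, suppose that $G(D,a)$ is a forest. Let $x^b$ be a monomial of $\chi_{ND}$ with
\[
\sum_i\omega(i)b_i=N\sum_i\omega(i)a_i .
\]
Then $[x^b]\chi_{ND}=1$.
\end{theo}

\begin{proof}
For each edge $e$, let $u_e$ be one of the functions \eqref{label} that define it. If $x^{C'}=x^a$, then $C'$ is balanced. By Lemma \ref{balanced}, the ratio $\Delta^{C'}_D/\Delta^E_D$ is a linear combination of monomials $\prod_eu_e^{f_e}$ satisfying \eqref{flow}. The bound now follows from \eqref{coef}.

For the second assertion, let $C'\le ND$ with $x^{C'}=x^b$. The hypothesis on $b$ forces each column of $C'$ to minimize $\omega$. Hence $\Delta^{C'}_{ND}/(\Delta^E_D)^N$ is a linear combination of monomials $\prod_eu_e^{f_e}$ with
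\[
(x^E)^N\prod_e(x_{i(e)}/x_{k(e)})^{f_e}=x^b.
\]
In a forest this equation has at most one solution $(f_e)$, as one sees by removing leaves. So all the polynomials $\Delta^{C'}_{ND}$ in question are proportional.
\end{proof}

Taking $b=Na$ gives the implication $(2)\Rightarrow(3)$ of Theorem \ref{main}. The implication $(3)\Rightarrow(1)$ is trivial.

\section{Necessity in Theorem \ref{main}}

We next prove the lower bound and deduce $(1)\Rightarrow(2)$. The idea is that the polynomials in \eqref{coef}, however few they are, determine every cycle product of $\Gamma$ up to finitely many possibilities.

For a block $I$, let $K_I$ be the subfield of $\CC(Y)$ generated over $\CC$ by the products $z(\gamma)$, where $\gamma$ is a directed cycle in $I$. Let $V_I$ be the set of ratios $\Delta^{C'}_D/\Delta^C_D$ such that $C'\le D$, $x^{C'}=x^a$, and $C'$ agrees with $C$ outside the rows of $I$. When such a ratio is expanded by \eqref{cramer}, the arcs in each term lie in $I$ and enter each vertex as often as they leave it. They therefore split into cycles, and $V_I\subseteq K_I$.

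\begin{lem}\label{negative}
Let $\nu$ be a valuation of $\CC(Y)$ that is trivial on $\CC$. If $\nu(z(\gamma))<0$ for some directed cycle $\gamma$ in $I$, then $\nu(v)<0$ for some $v\in V_I$. Consequently, $K_I$ is algebraic over $\CC(V_I)$.
\end{lem}

\begin{proof}
Write $\nu(\gamma)$ for $\nu(z(\gamma))$. Let $\gamma$ be a shortest closed directed walk in $I$ with $\nu(\gamma)<0$. It repeats no vertex, since otherwise it would split into two shorter closed walks.

Fix $j$, and let $k_1\to i_1,\ldots,k_r\to i_r$ be the arcs of color $j$ in $\gamma$. Let $C'_j$ be obtained from $C_j$ by replacing $k_1,\ldots,k_r$ with $i_1,\ldots,i_r$. By \eqref{cramer}, the ratio $\Delta^{C'_j}_{D_j}/\Delta^{C_j}_{D_j}$ is a signed sum of the terms
\[
t_\sigma=\prod_{p=1}^rz^j_{i_{\sigma(p)}k_p},\qquad\sigma\in S_r .
\]

\noindent{\bf Claim.} If $\sigma\ne\mathrm{id}$ and $t_\sigma\ne0$, then $\nu(t_\sigma)>\nu(t_{\mathrm{id}})$.

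\medskip
Let $P$ be the set of indices moved by $\sigma$. For $p\in P$, let $\eta_p$ be the part of $\gamma$ from $i_{\sigma(p)}$ to $k_p$. Let $\gamma_p$ be the closed walk formed by $\eta_p$ and the arc $k_p\to i_{\sigma(p)}$ of color $j$. The path $\eta_p$ omits the two arcs $k_p\to i_p$ and $k_{\sigma(p)}\to i_{\sigma(p)}$. So $\gamma_p$ is shorter than $\gamma$, and $\nu(\gamma_p)\ge0$.

The paths $\eta_p$ and the arcs $k_p\to i_p$, for $p\in P$, together enter each vertex as often as they leave it. They all lie on $\gamma$, so they traverse $\gamma$ some number $h\ge1$ of times. Therefore
\[
0\le\sum_{p\in P}\nu(\gamma_p)=\nu(t_\sigma)-\nu(t_{\mathrm{id}})+h\,\nu(\gamma).
\]
Since $\nu(\gamma)<0$, the claim follows.

By the claim, $\Delta^{C'_j}_{D_j}/\Delta^{C_j}_{D_j}$ is nonzero and has valuation $\nu(t_{\mathrm{id}})$. Doing this in every column gives a diagram $C'\le D$ with $x^{C'}=x^a$. The ratio $v=\Delta^{C'}_D/\Delta^C_D$ belongs to $V_I$, and $\nu(v)=\nu(\gamma)<0$.

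It follows that every valuation ring of $\CC(Y)$ containing $\CC[V_I]$ contains all the cycle products in $I$. These products are thus integral over $\CC[V_I]$.
\end{proof}

We now relate the cycles of $\Gamma$ to those of $G(D,a)$. For $R\in\cB_j$, the matrix in \eqref{cramer} for the pair $C_j,R$ is block triangular with square diagonal blocks. Hence
\begin{equation}\label{product}
\Delta^R_{D_j}\big/\Delta^{C_j}_{D_j}=\pm\prod_I\det(z^j_{ik})_{i\in(R\setminus C_j)\cap I,\ k\in(C_j\setminus R)\cap I},
\end{equation}
and the factor indexed by $I$ depends only on $R\cap I$.

\begin{lem}\label{potential}
For each block $I$ there are nonzero elements $\pi_i\in\CC(Y)$, $i\in I$, such that every function $u^j_{ik}$ with $i,k\in I$ belongs to $K_I\cdot\pi_i/\pi_k$.
\end{lem}

\begin{proof}
Fix a vertex $r\in I$. For $i\in I$, let $\pi_i$ be the product of the labels along a directed path from $r$ to $i$. Let $\pi'_i$ be the product along a directed path from $i$ to $r$. If $k\to i$ is an arc in $I$ with label $z$, then $\pi_kz\pi'_i$ and $\pi_i\pi'_i$ come from closed walks. So $z\in K_I\cdot\pi_i/\pi_k$.

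The factor indexed by $I$ in \eqref{product} therefore lies in
\[
K_I\cdot\prod_{i\in R\cap I}\pi_i\Big/\prod_{k\in C_j\cap I}\pi_k .
\]
Apply \eqref{product} to $R=E_j-k+i$ and to $R=E_j$, and divide. The factors indexed by the other blocks cancel.
\end{proof}

For $p<q$, consider the derivation
\[
\partial_{pq}=\sum_{l\ge q}y_{ql}\,\frac{\partial}{\partial y_{pl}} .
\]
It sends $\Delta^R_S$ to $\pm\Delta^{R-p+q}_S$ if $p\in R$ and $q\notin R$, and to zero otherwise. Let $L_I$ be the subfield of $\CC(Y)$ annihilated by all $\partial_{pq}$ with $p,q\in I$.

\begin{lem}\label{independent}
Let $I$ be a block.
\begin{itemize}
\item[(1)] If $J\ne I$ is another block, then $K_J\subseteq L_I$.
\item[(2)] For each adjacent pair $i<k$ in $I$, choose one function $u_{ik}=u^j_{ik}$. Then $\partial_{ik}u_{ik}=\pm1$, and the $e_I$ chosen functions are algebraically independent over $L_I$.
\end{itemize}
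\end{lem}

\begin{proof}
Let $p<q$ lie in $I$, and let $k\to i$ be an arc of color $j$ in $J$. Differentiate $Z=Y^{[n]}_{D_j}(Y^{C_j}_{D_j})^{-1}$. Since $i\neq p$, we get $\partial_{pq}z^j_{ik}=0$ if $p\notin C_j$, and
\[
\partial_{pq}z^j_{ik}=-z^j_{ip}\,z^j_{qk}\qquad\text{if }p\in C_j.
\]
The last product can be nonzero only if $\Gamma$ has arcs $p\to i$ and $k\to q$. These would run from $I$ to $J$ and back, which is impossible. This proves (1).

For (2), again let $p<q$ lie in $I$. Replacing $p$ by $q$ preserves the number of elements in each block and increases their sum. By Lemma \ref{balanced}, it follows that $\partial_{pq}\Delta^{E_j}_{D_j}=0$. Hence $\partial_{pq}u^j_{ik}$ vanishes unless $(E_j-k+i)-p+q$ belongs to $\cB_j$. In that case $q-p\le k-i$. If equality holds, this set must be $E_j$, so $(p,q)=(i,k)$ and the derivative is $\pm1$.

Order the adjacent pairs in $I$ by the difference of their ends. The square matrix $(\partial_{pq}u_{ik})$ is then triangular with diagonal entries $\pm1$. The derivations are $L_I$-linear, so the Jacobian criterion gives algebraic independence over $L_I$.
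\end{proof}

\begin{theo}\label{lower}
We have $[x^a]\chi_D\ge\prod_I(1+c_I)$. If $[x^a]\chi_D=1$, then $G(D,a)$ is a forest.
\end{theo}

\begin{proof}
Fix a block $I$, and choose functions $u_{ik}$ as in Lemma \ref{independent}. The integer vectors $(f_{ik})$ with $\prod(x_i/x_k)^{f_{ik}}=1$ form a lattice of rank $c_I$, because $I$ is connected. For each such vector, $\prod u_{ik}^{f_{ik}}$ lies in $K_I$ by Lemma \ref{potential}. A basis of the lattice thus gives $c_I$ elements of $K_I$ that are algebraically independent over $L_I$.

By Lemma \ref{negative}, the field $K_I$ is algebraic over $\CC(V_I)$. Hence there is a subset $T_I\subseteq V_I$ of size $c_I$ that is algebraically independent over $L_I$. In particular, $T_I\cup\{1\}$ is linearly independent over $L_I$.

Consider the products $\prod_Iv_I$ with $v_I\in T_I\cup\{1\}$. We claim that they are linearly independent over $\CC$. In a linear relation, collect terms according to the factor $v_I$ for one block $I$. The coefficients lie in $L_I$ by Lemma \ref{independent}(1), so they vanish. Induction on the number of blocks proves the claim.

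Each $v_I$ comes from a diagram that differs from $C$ only in the rows of $I$. Making all these changes at once gives a diagram $C'$ with $x^{C'}=x^a$. The factorization \eqref{product} shows that $\Delta^{C'}_D/\Delta^C_D=\pm\prod_Iv_I\neq 0$, so $C'\le D$. The lower bound follows from \eqref{coef}.

Now suppose that $[x^a]\chi_D=1$. Then $c_I=0$ for all $I$, so the simple graph underlying $G(D,a)$ is a forest. Also $V_I\subseteq\CC$, and so $K_I=\CC$ by Lemma \ref{negative}. By Lemma \ref{potential}, any two functions $u^j_{ik}$ and $u^{j'}_{ik}$ are proportional. Applying $\partial_{ik}$ shows that they agree up to sign. Thus there are no parallel edges.
\end{proof}

This completes the proof of Theorem \ref{bounds} and of the equivalences in Theorem \ref{main}.

\section{The algorithm, stretching and faces}

The functions \eqref{label} can be compared without expanding any determinant. Let $R=\{r_1<\cdots<r_l\}$ and $S=\{s_1<\cdots<s_l\}$ with $R\le S$. Cut both lists after position $p$ whenever $r_{p+1}>s_p$. We call the resulting pairs of sets the \emph{pieces} of $(R,S)$.

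\begin{lem}\label{factor}
The minor $\Delta^R_S$ is the product of the minors of its pieces. The minors of pieces are irreducible, and distinct pieces give non-proportional polynomials.
\end{lem}

\begin{proof}
The cuts put $Y^R_S$ in block triangular form, which gives the product. Suppose that $(R,S)$ has no cut. The polynomial $\Delta^R_S$ is homogeneous of degree one in each row and in each column. So a factorization assigns each row and each column to one factor. A variable can occur only if its row and column are assigned to the same factor.

The variables $y_{r_ps_p}$ occur in the diagonal term. The variables $y_{r_{p+1}s_p}$ occur in the term $y_{r_1s_l}\prod_{p<l}y_{r_{p+1}s_p}$. Together they link all the rows and columns, so one of the factors is constant. Finally, the row and column degrees of $\Delta^R_S$ determine $R$ and $S$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{main}]
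We have $R\le S$ exactly when $S$ can be matched to $R$ so that no element increases. So a diagram $C\le D$ with $x^C=x^a$ can be found by one maximum flow computation. Each box $(r,j)$ of $D$ sends one unit to a node $(i,j)$ with $i\le r$. That node has capacity one and feeds a sink for row $i$, which has capacity $a_i$.

Next construct $\Gamma$ and its strongly connected components. Starting from $C_j$, make exchanges within blocks that increase the sum and keep the set $\le D_j$. By Lemma \ref{balanced}(2), this reaches $E_j$ in at most $n^2$ steps. By Lemma \ref{factor}, two functions \eqref{label} agree up to sign exactly when their numerators and denominators have the same pieces after cancellation. This constructs $G(D,a)$, and it remains to test it for cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stretch}]
Let $W_N$ be the span of the polynomials $\Delta^{C'}_{ND}$ with $x^{C'}=x^{Na}$. Its dimension is $[x^{Na}]\chi_{ND}$. Consider the graded algebras
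\[
A'=\CC[W_1t]\ \subseteq\ A=\bigoplus_{N\ge0}W_Nt^N\ \subseteq\ \CC[Y][t].
\]

We claim that $A$ is integral over $A'$. Let $\nu$ be a valuation of $\CC(Y)(t)$ that is nonnegative on $A'$. Among the diagrams $C\le D$ with $x^C=x^a$, choose one that minimizes $\nu(\Delta^C_D)$, and use it to define $\Gamma$. By Lemma \ref{negative}, every cycle product has nonnegative valuation. For $F\in W_N$, formula \eqref{cramer} expresses $F/(\Delta^C_D)^N$ as a polynomial in the cycle products. Therefore
\[
\nu(Ft^N)=\nu\big(F/(\Delta^C_D)^N\big)+N\,\nu(\Delta^C_Dt)\ge0,
\]
which proves the claim.

The integral closure of $A'$ in the finitely generated field $\CC(Y)(t)$ is a finite $A'$-module. Hence $A$ is a finite graded module over the standard graded algebra $A'$. Its Hilbert function is eventually a polynomial of degree
\[
g=\dim A'-1\le\dim W_1-1 .
\]
Moreover, $g$ is the transcendence degree of the field generated by the ratios of elements of $W_1$. This field contains the sets $T_I$ from the proof of Theorem \ref{lower}. Their union is algebraically independent by Lemma \ref{independent}(1). So $g\ge\sum_Ic_I$.
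\end{proof}

King, Tollu and Toumazet \cite{KTT} conjectured that a Kostka or Littlewood--Richardson number equal to two stretches to $N+1$. The same algebra gives this property for all key polynomials $\kappa_\alpha$.

\begin{cor}
If $[x^a]\kappa_\alpha=2$, then $[x^{Na}]\kappa_{N\alpha}=N+1$ for all $N\ge1$.
\end{cor}

\begin{proof}
Let $D$ be the skyline diagram of $\alpha$. Then $\bigoplus_N\mathcal M_{ND}$ is the homogeneous coordinate ring of a Schubert variety, which is normal \cite{RR}. The algebra $A$ is the ring of invariants for a torus action on it, so $A$ is normal as well.

Since $\dim W_1=2$, the ratios of elements of $W_1$ generate a field of transcendence degree $g=1$. Thus $\mathrm{Proj}\,A$ is a smooth unirational curve, and hence is $\mathbb P^1$. As $A$ is finite over $A'$, the sheaf $\mathcal O(1)$ is a line bundle of some degree $d$, and $\mathcal O(N)$ is its $N$th power. Normality gives $W_N=H^0(\mathcal O(N))$. So $\dim W_N=dN+1$, and taking $N=1$ gives $d=1$.
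\end{proof}

\begin{proof}[Proof of Corollary \ref{interior}]
The linear function $b\mapsto\sum_i\omega(i)b_i$ attains its minimum over the Newton polytope at $a$. It is therefore constant on the smallest face containing $a$. Part (2) follows from Theorems \ref{main} and \ref{upper}.

If $a$ is in the relative interior, then every $C'\le D$ is balanced. So $E=D$, and the simple graph underlying $G(D,a)$ is the inversion graph. By Theorem \ref{bounds}, the coefficient is at least $1+\sum_Ic_I$, and $\sum_Ic_I$ is the cycle rank.

It remains to rule out parallel edges when the inversion graph is a forest. Suppose that $D_j$ and $D_{j'}$ both contain $k$ and omit $i$, where $i<k$. If some $l$ with $i<l<k$ belonged to just one of the two columns, then $i,l,k$ would form a triangle. So the columns agree on $\{i,\ldots,k\}$. By block triangularity, $\Delta^{S-k+i}_S/\Delta^S_S$ depends only on $S\cap\{i,\ldots,k\}$. Hence $u^j_{ik}=u^{j'}_{ik}$, and Theorem \ref{main} applies.
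\end{proof}

\end{document}
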